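\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\up}{\big\uparrow}
\newcommand{\lay}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainA}{Main Result A}
\newtheorem*{mainB}{Main Result B}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[A short proof of the Giannelli--Law theorem]{A short proof of the Giannelli--Law theorem on Sylow branching coefficients}
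\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a linear character of a Sylow $p$-subgroup of $\fS_n$, where $p\ge5$. Giannelli and Law found the largest square such that every partition fitting in it labels a constituent of $\phi\up^{\fS_n}$, and the smallest square in which all constituents fit. We give a short proof of their theorem that uses only textbook facts about Schur functions. Their earlier theorem on the trivial character is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Characters induced from a Sylow subgroup can detect the structure of a finite group. For instance, the constituents of the Sylow permutation character decide whether the subgroup is normal \cite{MN,GLLV}. For symmetric groups and odd primes these constituents were found by Giannelli and Law \cite{GL1}, who went on in \cite{GL2} to treat all linear characters when $p\ge5$. The present article gives a simpler proof of the results of \cite{GL2}.

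Throughout, $p\ge5$ is a prime, $P_n$ is a Sylow $p$-subgroup of $\fS_n$, and $\cP(n)$ is the set of partitions of $n$. For a linear character $\phi\in\Lin(P_n)$, the multiplicity $Z^\lambda_\phi$ of $\chi^\lambda$ in $\phi\up^{\fS_n}$ is a \emph{Sylow branching coefficient}. Put
\[
\Omega(\phi)=\{\lambda\in\cP(n): Z^\lambda_\phi>0\},\qquad
\cB_n(t)=\{\lambda\in\cP(n):\lambda_1\le t,\ l(\lambda)\le t\}.
\]
Let $m(\phi)$ be the largest $t\le n$ with $\cB_n(t)\subseteq\Omega(\phi)$, and let $M(\phi)$ be the smallest $t$ with $\Omega(\phi)\subseteq\cB_n(t)$. The three results below are due to Giannelli and Law. The first two need a labelling of $\Lin(P_n)$, so their exact statements are in Section~\ref{sec:prelim}. The second is the main theorem of \cite{GL2}.

\begin{mainA}
The set $\Omega(\phi)$ can be listed explicitly when $\phi$ is trivial or quasi-trivial.
\end{mainA}

\begin{mainB}
There are closed formulas for $m(\phi)$ and $M(\phi)$ for every $\phi\in\Lin(P_n)$.
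\end{mainB}

\begin{thmC}
The proportion of partitions of $n$ that lie in $\Omega(\phi)$ for all $\phi\in\Lin(P_n)$ tends to $1$ as $n\to\infty$.
\end{thmC}

The proof in \cite{GL2} rests on two case analyses of Littlewood--Richardson fillings, on the results of \cite{GL1}, and on plethysm results from three further papers, among them \cite{DPW}. The later extension to non-linear characters \cite{GL3} quotes the combinatorial results of \cite{GL2} and builds on them. We need none of these inputs, because of two observations.

First, if $3d\le n$ then $\cB_n(n-d)$ is exactly the set of constituents of
\[
[2,1]^d\,[1]^{n-3d},
\]
where $[\lambda]$ denotes a Schur function. This is proved by removing three boxes at a time. It makes it evident how the sets $\cB_n(t)$ multiply, and no filling has to be manipulated. Second, the constituents with the longest first rows can be read off by setting one variable equal to $1$. The two lowest terms of the resulting expansion give the upper bounds and all the boundary multiplicities that we need.

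\begin{rem}
The plan of the induction comes from \cite{GL1,GL2}. In particular, we take from there the use of products whose factors are not all equal, the idea of moving a box to obtain such products, and the role of multiplicity two. The conclusions of Lemma~\ref{lem:T} and Proposition~\ref{prop:products} are known from \cite[Section~3]{GL2} and \cite[Section~2]{GL3}, in a wider range of parameters. What we contribute is the shorter route to them and to the theorems. Lemma~\ref{lem:wreath} is a case of the classical relation between wreath products and plethysm \cite[Chapter~I, Appendix~A]{Mac}. See \cite{LO} for other uses of plethysm in this subject, and \cite{GLL} for values of the characters $\phi\up^{\fS_n}$. We do not treat the primes $3$ and $2$, for which see \cite{L} and \cite{LO,V}.
\end{rem}

Section~\ref{sec:prelim} fixes notation and states Theorems A and B. Section~\ref{sec:comb} contains the combinatorics. Section~\ref{sec:pk} deals with powers of $p$, and Section~\ref{sec:general} with arbitrary $n$. Numbered references to \cite{GL2} follow its arXiv version of September 2019.

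\section{Notation, preliminaries and the statements of Theorems A and B}\label{sec:prelim}

\subsection{Linear characters of Sylow subgroups}
We refer to \cite[Chapter~4]{JK} for wreath products. Let $\phi_0,\dots,\phi_{p-1}$ be the linear characters of the cyclic group $C_p$, with $\phi_0$ trivial. If $\theta$ is a character of a group $H$, let $\mathcal X(\theta;\phi_x)$ be the character of $H\wr C_p$ obtained by multiplying the $p$-th tensor power of $\theta$, on which $C_p$ permutes the factors, by $\phi_x$.

We have $P_{p^{k+1}}=P_{p^k}\wr C_p$. The linear characters $\phi(s)$ of $P_{p^k}$ are labelled by the sequences $s\in\{0,\dots,p-1\}^k$: the empty sequence labels the character of $P_1$, and $\phi(s,x)=\mathcal X(\phi(s);\phi_x)$.

\begin{defn}
Let $s$ have length $k\ge0$. Let $f$ and $g$ be the positions of its first and second non-zero entries, and put
\[
a(s)=p^{k-f},\qquad b(s)=p^{k-g},\qquad D(s)=a(s)+b(s),
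\]
with $a(s)=0$ if $f$ does not exist and $b(s)=0$ if $g$ does not exist. As in \cite{GL2}, the sequence $s$ has
\begin{itemize}
\item \emph{type 1} if it has no non-zero entry;
\item \emph{type 2} if it has exactly one, and $f<k$;
\item \emph{type 3} if it has exactly one, and $f=k$;
\item \emph{type 4} if it has at least two.
\end{itemize}
\end{defn}

Since $p\ge5$, we have
\begin{equation}\label{eq:small}
D(s)\le\tfrac{6}{25}p^k,\qquad\text{and}\qquad D(s)+1\le\tfrac{6}{25}p^k\ \text{ in type 2}.
\end{equation}

Write $n=p^{k_1}+\dots+p^{k_R}$, with each power of $p$ used fewer than $p$ times. Then $P_n=P_{p^{k_1}}\times\dots\times P_{p^{k_R}}$, and every $\phi\in\Lin(P_n)$ has the form $\phi(s_1)\times\dots\times\phi(s_R)$. Put $a(\phi)=\sum_i a(s_i)$ and $b(\phi)=\sum_i b(s_i)$. A non-trivial $\phi$ is \emph{quasi-trivial} if $b(\phi)=0$. We call $\phi$ \emph{exceptional} if one $s_i$ has type 2 and all the others have type 1. For a set $X$ of partitions, $X^\circ$ is its closure under conjugation.

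\begin{thmA}
Let $p\ge5$ be a prime, let $\phi\in\Lin(P_n)$ and let $a=a(\phi)$.
\begin{enumerate}[(i)]
\item If $\phi$ is trivial, then $\Omega(\phi)=\cP(n)\setminus\{(n-1,1)\}^\circ$ when $n=p^k$ with $k\ge1$, and $\Omega(\phi)=\cP(n)$ otherwise.
\item If $\phi$ is quasi-trivial and not exceptional, then $\Omega(\phi)=\cB_n(n-a)$.
\item If $\phi$ is exceptional, then
$\Omega(\phi)=\cB_n(n-a-1)\sqcup\{(n-a,\nu):\nu\in\Omega(1_{P_a})\}^\circ$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $p\ge5$ be a prime and let $\phi\in\Lin(P_n)$ be non-trivial. Then
\[
M(\phi)=n-a(\phi),\qquad
m(\phi)=\begin{cases}n-a(\phi)-1&\text{if $\phi$ is exceptional},\\ n-a(\phi)-b(\phi)&\text{otherwise}.\end{cases}
\]
\end{thmB}

For trivial $\phi$, both numbers are given by Theorem A(i).

\begin{rem}
The number called $N(s)$ in \cite{GL2} is $p^k-D(s)$, so $n-a(\phi)-b(\phi)=\sum_iN(s_i)$. When $R\ge2$, the statement of Theorem B in the cited version of \cite{GL2} omits the correction by $1$ for exceptional characters. The correction is necessary, and it appears in Theorem 5.5 of that paper.
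\end{rem}

\subsection{Symmetric functions}
Let $[\lambda]$ be the Schur function in the variables $z_1,z_2,\dots$, so that $[\lambda]=\ch\chi^\lambda$ under the characteristic map. A homogeneous symmetric function $F$ is \emph{positive} if it is a non-negative integer combination of Schur functions. The partitions occurring in it form its support $\supp F$. We call $F$ \emph{complete} if every partition of its degree occurs. For positive $F$ and $G$ we write
\begin{itemize}
\item $F\ge G$ if $F-G$ is positive;
\item $F\succeq G$ if $\supp F\supseteq\supp G$, and $F\sim G$ if the supports are equal.
\end{itemize}
These relations are preserved on multiplying by a positive function. We use the following standard facts from \cite[Chapter~I, Sections 5 and 9]{Mac}.
\begin{enumerate}[(S1)]
\item The partitions occurring in $[\mu][1]^j$ are the partitions of $|\mu|+j$ that contain $\mu$.
\item If $\lambda$ occurs in $[\mu][\nu]$, then $\lambda_1\le\mu_1+\nu_1$ and $l(\lambda)\le l(\mu)+l(\nu)$.
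\item The product of two hooks with leg lengths $i$ and $j$ contains the hooks with leg lengths $i+j$ and $i+j+1$.
\item $[\lambda](1,z_1,z_2,\dots)=\sum_\mu[\mu]$, summed over all $\mu$ with $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$.
\end{enumerate}

For any symmetric function $F$, put $F^{(p)}=F(z_1^p,z_2^p,\dots)$ and
\[
L_0F=\frac{F^p+(p-1)F^{(p)}}{p},\qquad L_xF=\frac{F^p-F^{(p)}}{p}\quad(1\le x\le p-1).
\]
Note that $\sum_xL_xF=F^p$.

\begin{lemma}\label{lem:wreath}
Let $\theta$ be a character of $H\le\fS_n$ and let $F=\ch(\theta\up^{\fS_n})$. Then
$\ch\big(\mathcal X(\theta;\phi_x)\up^{\fS_{pn}}\big)=L_xF$. In particular, $L_x$ preserves positivity.
\end{lemma}

\begin{proof}
We have $F=|H|^{-1}\sum_{g\in H}\theta(g)\pi_g$, where $\pi_g$ is the power sum indexed by the cycle type of $g$. Apply the same formula to $H\wr C_p$. The base group contributes $F^p/p$. Fix $1\ne h\in C_p$. The cycle product $g$ of $(g_1,\dots,g_p;h)$ takes each value in $H$ equally often. This element has power sum $\pi_g^{(p)}$ and character value $\theta(g)\phi_x(h)$, by \cite[4.3.9]{JK}. So $h$ contributes $\phi_x(h)F^{(p)}/p$. Now sum over $h$. For the last assertion take $H=\fS_n$.
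\end{proof}

Write $F_\phi=\ch(\phi\up^{\fS_n})$ and $F_s=F_{\phi(s)}$. Then
\[
F_\emptyset=[1],\qquad F_{(s,x)}=L_xF_s,\qquad F_\phi=F_{s_1}\cdots F_{s_R},\qquad \Omega(\phi)=\supp F_\phi .
\]
The set $\Omega(\phi)$ is closed under conjugation, because $P_n$ consists of even permutations.

\begin{lemma}\label{lem:mixed}
Let $F$ and $G$ be positive.
\begin{enumerate}[(i)]
\item If $\mu^1,\dots,\mu^p\in\supp F$ are not all equal, then $L_xF\ge[\mu^1]\cdots[\mu^p]$.
\item If $F\ge2G$, then $L_xF\ge2G^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F=G_1+\dots+G_r$, then expanding $F^p$ gives
\[
L_xF=\sum_iL_xG_i+\sum_wG_{w_1}\cdots G_{w_p},
\]
where $w$ runs over the non-constant words of length $p$, taken up to rotation. For (i), let the $G_i$ be Schur functions. For (ii), use $F=G+G+(F-2G)$. The first two letters form $(2^p-2)/p\ge2$ such words.
\end{proof}

\subsection{Layers}
Let $F=\sum_{\lambda\in\cP(n)}c_\lambda[\lambda]$. Its \emph{$j$-th layer} is
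\[
F\lay j=\sum_{\lambda_1=n-j}c_\lambda\,[\lambda_2,\lambda_3,\dots],
\]
which has degree $j$. Put $F^*=F(1,z_1,z_2,\dots)$. The map $F\mapsto F^*$ is multiplicative and commutes with $L_x$. We write $O(j)$ for terms of degree at least $j$.

\begin{lemma}\label{lem:layers}
Let $F$ and $G$ be positive, of degrees $n>2d$ and $n'>2e$.
\begin{enumerate}[(i)]
\item We have $F^*=O(d)$ if and only if $F\lay j=0$ for all $j<d$. In that case
\[
F^*=F\lay d+\big([1]\,F\lay d+F\lay{d+1}\big)+O(d+2).
\]
\item $(FG)\lay{d+e}\ge F\lay d\,G\lay e$ and $(FG)\lay{d+e+1}\ge[1]\,F\lay d\,G\lay e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S4), the lowest term of $[n-j,\nu]^*$ is $[\nu]$, of degree $j$. If $2j<n$, the term of degree $j+1$ is $[1][\nu]$. This proves (i). In (ii) we may discard all layers of $F$ and $G$ except $F\lay d$ and $G\lay e$. Then $(FG)^*=F\lay d\,G\lay e\,(1+2[1])+O(d+e+2)$, and (i) gives both claims with equality.
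\end{proof}

\section{Combinatorial preliminaries}\label{sec:comb}

The \emph{depth} of a partition is $\dep(\lambda)=|\lambda|-\max\{\lambda_1,l(\lambda)\}$. Adding a box raises it by $0$ or $1$. The set $\cB_n(n-d)$ consists of the partitions of $n$ of depth at least $d$. Put
\[
E_{n,d}=\sum_{\lambda\in\cB_n(n-d)}[\lambda].
\]

\begin{lemma}\label{lem:sub}
Let $\kappa$ be a partition.
\begin{enumerate}[(i)]
\item If $\dep(\kappa)\ge d$ and $2d+1\le n\le|\kappa|$, then $\kappa$ contains a partition of $n$ of depth at least $d$.
\item If $\mu\subseteq\kappa$, $|\kappa|\ge|\mu|+2$ and $\dep(\mu)\ge1$, then $\kappa$ contains a partition $\alpha\ne\mu$ with $|\alpha|=|\mu|$ and $\dep(\alpha)\ge\dep(\mu)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to remove one box when $|\kappa|\ge2d+2$. If $\dep(\kappa)>d$, any corner will do. Otherwise, up to conjugation, $\kappa_1=|\kappa|-d\ge d+2$. Then $\kappa_2\le d$ and $l(\kappa)\le d+1$, so we can shorten the first row without changing the depth.

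(ii) Add two boxes of $\kappa$ to $\mu$, one after the other. If the first completes a rectangle, then the second lies in the first row or column. As $\dep(\mu)\ge1$, the second could then have been added to $\mu$ directly, and this would not give a rectangle. So some box of $\kappa$ can be added to $\mu$ to give a non-rectangular partition. That partition has another corner, and we remove it to get $\alpha$.
\end{proof}

\begin{prop}\label{prop:factor}
If $3d\le n$, then $E_{n,d}\sim[2,1]^d[1]^{n-3d}$. Consequently $E_{n,d}E_{n',e}\sim E_{n+n',d+e}$ whenever $3d\le n$ and $3e\le n'$.
\end{prop}

\begin{proof}
By (S2), every partition occurring in $[2,1]^d[1]^{n-3d}$ has depth at least $d$. For the converse we use induction on $d$, the case $d=0$ being (S1). For $d\ge1$, Lemma~\ref{lem:sub}(i) and (S1) allow us to assume $n=3d$. The case $d=1$ is clear, and the case $d=2$ is the identity
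\[
[2,1]^2=[4,2]+[4,1^2]+[3^2]+2[3,2,1]+[3,1^3]+[2^3]+[2^2,1^2].
\]

Let $d\ge3$ and let $\lambda\in\cP(3d)$ have depth at least $d$. By Lemma~\ref{lem:sub}(i), $\lambda$ contains some $\nu\in\cP(3d-2)$ of depth at least $d$. We can remove a corner of $\nu$ to get $\mu$ so that the three boxes of $\lambda/\mu$ lie neither in one row nor in one column. Indeed, up to conjugation there is something to check only if both boxes of $\lambda/\nu$ lie in one row $i$. If $\nu$ had no corner outside that row, it would be a rectangle with $i$ rows. Then $\lambda_i>\nu_1$ would force $i=1$, contrary to $\dep(\nu)>0$.

The skew Schur function of $\lambda/\mu$ is now one of $[2,1]$, $[2][1]$, $[1^2][1]$ and $[1]^3$, and each of these contains $[2,1]$. So $\lambda$ occurs in $[\mu][2,1]$. Since $\dep(\mu)\ge d-1$, the induction hypothesis applies to $\mu$.
\end{proof}

For odd $n\ge5$, let $T_n$ be the sum of all $[\lambda]$ with $\lambda\in\cP(n)$ and $\dep(\lambda)\ne1$. Thus only $(n-1,1)$ and its conjugate are missing from $T_n$.

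\begin{lemma}\label{lem:T}
For odd $n,n'\ge5$, the functions $[1]T_n$ and $T_nT_{n'}$ are complete.
\end{lemma}

\begin{proof}
A partition of $n+1$ of depth at most $1$ contains $(n)$ or $(1^n)$. Any other contains a partition of $n$ of depth at least $2$, by Lemma~\ref{lem:sub}(i). So $[1]T_n$ is complete.

Since $T_n\succeq[2,2][1]^{n-4}$ and $n>4$, it follows that $T_nT_{n'}\succeq[2,2][1]^{n+n'-4}$. This accounts for all partitions except hooks. Every hook of odd size and even leg length has even depth, so it occurs in $T_n$ or $T_{n'}$ if it has the right size. By (S3), all hooks occur in $T_nT_{n'}$.
\end{proof}

\begin{defn}
Let $F$ be positive of degree $n$, with support closed under conjugation. We say that $F$ is
\begin{itemize}
\item \emph{$d$-full} if $3d<n$ and $F\succeq E_{n,d}$;
\item \emph{nearly $d$-full} if $d\ge5$ is odd, $F$ is $(d+1)$-full, and $F\lay d\succeq T_d$.
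\end{itemize}
\end{defn}

When $2d<n$, the partitions of $n$ of depth exactly $d$ are the $(n-d,\nu)$ with $\nu\in\cP(d)$, and their conjugates. Hence a $d$-full function has a complete $d$-th layer, and
\begin{equation}\label{eq:descend}
\text{a $(d+1)$-full function whose $d$-th layer is complete is $d$-full.}
\end{equation}

\begin{prop}\label{prop:products}
\leavevmode
\begin{enumerate}[(i)]
\item If $F$ is $d$-full and $G$ is $e$-full, then $FG$ is $(d+e)$-full.
\item If $F$ is $d$-full and $G\sim T_{n'}$, then $FG$ is $d$-full.
\item Let $d,e\ge1$. If $F$ is $d$-full or nearly $d$-full, and $G$ is $e$-full or nearly $e$-full, then $FG$ is $(d+e)$-full.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is Proposition~\ref{prop:factor}. For (ii), the product $[2,1]^d[1]^{n-3d}$ has a factor $[1]$, and $[1]T_{n'}\sim[1]^{n'+1}$. In (iii), part (i) shows that $FG$ is $c$-full for some $c$ with $d+e\le c\le d+e+2$. The product $F\lay d\,G\lay e$ is complete by Lemma~\ref{lem:T}. So the layers $d+e+1$ and $d+e$ of $FG$ are complete by Lemma~\ref{lem:layers}(ii), and we apply \eqref{eq:descend} at most twice.
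\end{proof}

\section{Powers of $p$}\label{sec:pk}

We begin with the upper bounds. If $A$ and $A'$ are homogeneous of degrees $d\ge0$ and $d+1$, then the definition of $L_x$ gives
\begin{equation}\label{eq:expand}
L_x\big(A+A'+O(d+2)\big)=L_xA+A^{p-1}A'+O(pd+2).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $s$ be a sequence.
\begin{enumerate}[(i)]
\item If $s$ has type 1, then $F_s^*=1+[1]+O(2)$. Otherwise $F_s^*=F_u+O(a(s)+1)$, where $u$ is the part of $s$ after its first non-zero entry, so that $F_u$ has degree $a(s)$.
\item The polynomial $F_s(1,q,0,0,\dots)$ is divisible by $q^{D(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $F_\emptyset^*=1+[1]$. By \eqref{eq:expand}, $L_x$ sends $1+[1]+O(2)$ to $1+[1]+O(2)$ if $x=0$, and to $F_\emptyset+O(2)$ otherwise. Each later entry $y$ of $s$ applies $L_y$ to the lowest term.

(ii) If $b(s)=0$, this follows from (i). Suppose that $s$ ends with its second non-zero entry, so that $D(s)=a(s)+1$. Then $\phi(u)$ is non-trivial, so $F_u$ has no one-row constituent and $F_u(q,0,\dots)=0$. Again the claim follows from (i). Each further entry multiplies $D(s)$ by $p$, and multiplies the order of vanishing at $q=0$ by at least $p$.
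\end{proof}

The lower bounds are contained in the next theorem.

\begin{thm}\label{thm:pk}
Let $s$ have length $k\ge1$, and put $n=p^k$ and $D=D(s)$.
\begin{enumerate}[(i)]
\item If $s$ has type 1, then $F_s\sim T_n$.
\item If $s$ has type 2, then $F_s$ is nearly $D$-full.
\item If $s$ has type 3, so that $D=1$, then $F_s$ is $D$-full.
\item If $s$ has type 4, then $F_s$ is $D$-full and $F_s\lay D\ge2E_{D,0}$.
\end{enumerate}
\end{thm}

The following proposition carries out the inductive step for all but at most two layers. We prove it in Section~\ref{sec:step}.

\begin{prop}\label{prop:step}
Suppose that Theorem~\ref{thm:pk} holds for $s$, and let $0\le x\le p-1$. Then $F_{(s,x)}$ is $(pD+2)$-full if $s$ has type 1 or 2, and $(pD+1)$-full if $s$ has type 3 or 4.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pk}]
We use induction on $k$. Let $k=1$ and let $\sigma$ be a $p$-cycle. The coefficient of $[\lambda]$ in $F_{(x)}$ is
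\[
\frac{\chi^\lambda(1)+(p-1)\chi^\lambda(\sigma)}{p}\quad(x=0),\qquad
\frac{\chi^\lambda(1)-\chi^\lambda(\sigma)}{p}\quad(x\ne0).
\]
By the Murnaghan--Nakayama rule, $\chi^\lambda(\sigma)=0$ unless $\lambda=(p-j,1^j)$. In that case $\chi^\lambda(\sigma)=(-1)^j$ and $\chi^\lambda(1)=\binom{p-1}{j}$. So the first expression vanishes exactly for the hooks with $j\in\{1,p-2\}$, and the second exactly for those with $j\in\{0,p-1\}$. This gives (i) and (iii).

Now assume the theorem for lengths at most $k$. Let $s$ have length $k$, and put $F=F_s$ and $G=F_{(s,x)}=L_xF$.

\smallskip\noindent\emph{Type 1.}
The function $G$ is $2$-full by Proposition~\ref{prop:step}. By Lemmas~\ref{lem:upper}(i) and~\ref{lem:layers}(i), the pair $(G\lay0,G\lay1)$ equals $(1,0)$ if $x=0$ and $(0,[1])$ otherwise. So $G\sim T_{pn}$ if $x=0$, and $G$ is $1$-full otherwise.

\smallskip\noindent\emph{Types 2 and 3.}
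Put $A=F\lay D$ and $C=F\lay{D+1}$. By Lemma~\ref{lem:upper}(i) we have $F^*=O(D)$ and $A=F_u$, where $u$ has type 1 and length less than $k$. By induction, $A=[1]$ or $A\sim T_D$; moreover $L_0A\sim T_{pD}$, and $C$ is complete. Lemma~\ref{lem:layers}(i) and \eqref{eq:expand} give
\[
G^*=L_xA+A^{p-1}\big([1]A+C\big)+O(pD+2).
\]
Using Lemma~\ref{lem:layers}(i) again, and $A^p=\sum_yL_yA$, we obtain
\begin{equation}\label{eq:twolayers}
G\lay{pD}=L_xA,\qquad G\lay{pD+1}=A^{p-1}C+[1]\sum_{y\ne x}L_yA .
\end{equation}
Both $A^{p-1}C$ and $[1]L_0A$ are complete, by Lemma~\ref{lem:T}. Hence $G$ is $(pD+1)$-full, by Proposition~\ref{prop:step} and \eqref{eq:descend}.

If $x=0$, then $(s,x)$ has type 2, $D(s,x)=pD$ and $G\lay{pD}\sim T_{pD}$. If $x\ne0$, then $(s,x)$ has type 4 and $D(s,x)=pD+1$. Both complete functions now appear in \eqref{eq:twolayers}, so $G\lay{pD+1}\ge2E_{pD+1,0}$. In each case this is what we need.

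\smallskip\noindent\emph{Type 4.}
Here $D(s,x)=pD$. We have $F\ge2H$, where $H=\sum_{\nu\in\cP(D)}[n-D,\nu]$. So $G\ge2H^p$ by Lemma~\ref{lem:mixed}(ii), and Lemma~\ref{lem:layers}(ii) gives
\[
G\lay{pD}\ge2(E_{D,0})^p\ge2E_{pD,0}.
\]
By Proposition~\ref{prop:step} and \eqref{eq:descend}, $G$ is $pD$-full.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}\label{sec:step}
Put $F=F_s$ and
\[
(r,c)=\begin{cases}(2n,\,2)&\text{in type 1},\\ (n+2,\,D+2)&\text{in type 2},\\ (n+2,\,D+1)&\text{in types 3 and 4}.\end{cases}
\]
We must show that $L_xF\succeq E_{pn,(p-1)D+c}$. (The condition $3(pD+2)<pn$ holds by \eqref{eq:small}.) We have
\begin{equation}\label{eq:room}
2c+1\le n,\qquad 3c\le r,\qquad 6D\le3n-r .
\end{equation}
Indeed, in types 1 and 3 we have $c=2$, $D\le1$ and $n\ge5$. In types 2 and 4 we have $n\ge25$ and $c\le\frac{6}{25}n+1$, so $3c\le n$.

\smallskip\noindent\emph{Claim. Every $\kappa\in\cP(r)$ of depth at least $c$ contains two different members of $\supp F$.}

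By Lemma~\ref{lem:sub}, $\kappa$ contains different partitions $\mu$ and $\alpha$ of $n$, of depths at least $c$ and $c-1$ respectively. Both lie in $\supp F$ unless $s$ has type 1 and $\dep(\alpha)=1$. In that case we may assume $\kappa_1\ge n-1$, after conjugating. If $\kappa$ contains $(n)$ or $(1^n)$, use that partition in place of $\alpha$. Otherwise $\kappa_1=n-1$ and $l(\kappa)\le n-1$. As $|\kappa|=2n$, it follows that $\kappa$ has at least three rows and is not a hook. So it contains both $(n-2,2)$ and $(n-2,1^2)$. This proves the claim.

\smallskip
By Lemma~\ref{lem:T} and Proposition~\ref{prop:products}, $F^j$ is $jD$-full for every $j\ge2$. Since $p-3\ge2$, Proposition~\ref{prop:factor} and \eqref{eq:room} give
\[
E_{pn,(p-1)D+c}\sim E_{r,c}\,E_{3n-r,2D}\,E_{(p-3)n,(p-3)D}\preceq E_{r,c}\,E_{3n-r,2D}\,F^{p-3}.
\]
So any $\lambda$ occurring on the left occurs in a product
\[
[\kappa]\,E_{3n-r,2D}\,[\gamma^1]\cdots[\gamma^{p-3}],
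\]
with $\kappa$ as in the claim and all $\gamma^i\in\supp F$. By the claim, we can choose $\alpha\subseteq\kappa$ with $\alpha\in\supp F$ and $\alpha\ne\gamma^1$. Then
\[
[\kappa]\,E_{3n-r,2D}\preceq[\alpha]\,[1]^{r-n}E_{3n-r,2D}\sim[\alpha]\,E_{2n,2D}\preceq[\alpha]\,F^2 .
\]
Thus $\lambda$ occurs in a product of $p$ constituents of $F$, two of which are $[\alpha]$ and $[\gamma^1]$. These are different, so $\lambda$ occurs in $L_xF$ by Lemma~\ref{lem:mixed}(i). \qed

\section{Theorems A, B and C for arbitrary $n$}\label{sec:general}

\begin{proof}[Proof of Theorems A and B]
Recall that $F_\phi=F_{s_1}\cdots F_{s_R}$. A factor of type 1 is either $[1]$ or has the same support as some $T_{p^k}$. By Proposition~\ref{prop:products}, multiplication by such a factor preserves $d$-fullness, and by Lemma~\ref{lem:T} the product of two such factors is $0$-full. Together with Theorem~\ref{thm:pk}(i), this proves Theorem A(i).

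Now let $\phi$ be non-trivial, and put $a=a(\phi)$ and $D=a+b(\phi)$. Then $1\le a\le D\le\frac6{25}n$. By Lemma~\ref{lem:upper}(i),
\[
F_\phi^*=\prod_iF_{u_i}+O(a+1),
\]
where $i$ runs over the factors not of type 1, and $u_i$ is the part of $s_i$ after its first non-zero entry. By Lemma~\ref{lem:layers}(i), the first non-zero layer of $F_\phi$ is
\begin{equation}\label{eq:top}
F_\phi\lay a=\prod_iF_{u_i}.
\end{equation}
As $\Omega(\phi)$ is closed under conjugation, $M(\phi)=n-a$.

Suppose that $\phi$ is not exceptional. The product of the factors not of type 1 is $D$-full. This follows from Theorem~\ref{thm:pk} if there is just one of them, and from that theorem and Proposition~\ref{prop:products}(iii) if there are more. So $F_\phi$ is $D$-full, and $m(\phi)\ge n-D$. On the other hand,
\[
F_\phi(1,q,0,\dots)=\sum_{j\le n/2}Z_\phi^{(n-j,j)}\,(q^j+\dots+q^{n-j})
\]
is divisible by $q^D$, by Lemma~\ref{lem:upper}(ii). Hence $(n-D+1,D-1)\notin\Omega(\phi)$, and $m(\phi)=n-D$. If $\phi$ is quasi-trivial then $m(\phi)=M(\phi)$, which is Theorem A(ii).

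Suppose that $\phi$ is exceptional. Its factor of type 2 is $(a+1)$-full by Theorem~\ref{thm:pk}, and hence so is $F_\phi$. By \eqref{eq:top}, $F_\phi\lay a$ belongs to the trivial character of $P_a$. This is Theorem A(iii). Since $(a-1,1)\notin\Omega(1_{P_a})$, we get $m(\phi)=n-a-1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorems A and B and \eqref{eq:small}, for $n\ge8$ every partition of $n$ of depth at least $n/4$ lies in all the sets $\Omega(\phi)$. At most $2\sum_{j<n/4}|\cP(j)|$ partitions remain. This is $o(|\cP(n)|)$, because $\log|\cP(n)|$ is asymptotic to $\pi\sqrt{2n/3}$ \cite{HR}.
\end{proof}

We finish with an example that shows the two layers of \eqref{eq:twolayers} at work.

\begin{eg}
Let $p=5$. Then $F_{(1)}=[4,1]+[3,2]+[3,1^2]+[2^2,1]+[2,1^3]$, with layers $A=[1]$ and $C=[2]+[1^2]=[1]^2$. By \eqref{eq:twolayers},
\[
F_{(1,1)}\lay5=F_{(1)},\qquad F_{(1,1)}\lay6=[1]^6+[1]\big(F_{(0)}+3F_{(1)}\big).
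\]
So for $\phi=\phi(1,1)$ we recover from \cite{GL2} that
\[
\Omega(\phi)=\cB_{25}(19)\sqcup\{(20,\nu):\nu\in\cB_5(4)\}^\circ .
\]
We also see that $Z^{(19,6)}_\phi=2$, so the constant in Theorem~\ref{thm:pk}(iv) cannot be raised.
\end{eg}

\end{document}
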